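\documentclass[12pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\l}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Sharp tangency estimates for Loewner hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lind proved that a driving function which vanishes at time 1 and stays above $a(1-t)^r$, where $a\geq 4$ and $r\in(0,1/2)$, generates a Loewner hull that ends in a cusp of order at least $2-2r$. We raise this order to $1/(2r)$, which is optimal, and we find the first two terms of the smallest cusp containing all such hulls. The leading term remains sharp for general lower bounds, and so tangency holds whenever $\l(t)\geq4\sqrt{1-t}$ and $\l(t)/\sqrt{1-t}\to\infty$. We also determine the order of tangency of every hull whose driving function is comparable to $(1-t)^r$.
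\end{abstract}

\tableofcontents

\section{Introduction and results}\label{intro}

A continuous real-valued function $\l$ determines, through the Loewner equation, an increasing family of hulls $K_t$ in the closed upper halfplane. When $\l$ moves much faster than a square root, one expects the hull to be pressed against the real line. Results of this kind appear in \cite{KB}, \cite{PV}, \cite{LW}, \cite{KLS} and \cite{Lind}.

Our main result says exactly how flat the end of the hull is forced to be by a one-sided power bound on $\l$. Nothing beyond continuity is assumed about the regularity of $\l$.

\begin{thm}\label{main}
Let $a\geq4$, $r\in(0,1/2)$ and $c>\pi$. There is $\delta=\delta(a,r,c)>0$ with the following property. Let $\l$ be a driving function on $[0,1]$ with $\l(1)=0$ and $\l(t)\geq a(1-t)^r$, and let $p=\min(K_1\cap\RR)$. Then every point $x+iy\in K_1$ within distance $\delta$ of $p$ satisfies $x\geq p$ and
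\begin{equation}\label{cusp}
y\leq 2\left(\frac{x-p}{a}\right)^{\frac1{2r}}+\frac{c}{ar}\left(\frac{x-p}{a}\right)^{\frac1r-1}.
\end{equation}
For all such $a$ and $r$, no $\delta$ has this property when $c<\pi$.
\end{thm}

The second term in \eqref{cusp} is of smaller order than the first, so both exponents and both coefficients are optimal for this class. To our knowledge, the best earlier estimate is the following theorem of Lind.

\begin{thm}[Theorem 1.1 in \cite{Lind}]\label{Lindthm}
Let $\l$ and $p$ be as in Theorem \ref{main}. The points $x+iy\in K_1$ near $p$ satisfy $y\leq C(a,r)(x-p)^{2-2r}$.
\end{thm}

Since $\frac1{2r}-(2-2r)=\frac{(1-2r)^2}{2r}$, the exponent is improved for every $r$. As $r\to0$ the earlier exponent stays below 2, while the optimal one tends to infinity.

The leading term of \eqref{cusp} is not special to powers. By a \emph{gauge} we mean a continuous nondecreasing function $\phi$ on $[0,1]$ with $\phi(0)=0$ such that $k(u)=\phi(u)/\sqrt u$ is nonincreasing, $k(1)\geq4$, and $k(u)\to\infty$ as $u\to0$.

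\begin{thm}\label{gauge}
Let $\phi$ be a gauge and let $\epsilon\in(0,1)$. Consider driving functions with $\l(1)=0$ and $\l(t)\geq\phi(1-t)$, and let $p=\min(K_1\cap\RR)$.
\begin{enumerate}
\item[(i)] There is $\delta=\delta(\phi,\epsilon)>0$ so that, for every such $\l$, each point $x+iy\in K_1$ within distance $\delta$ of $p$ satisfies
$$x-p\geq(1-\epsilon)\,\phi(y^2/4).$$
\item[(ii)] One such $\l$ is monotone and has points $z_n\in K_1\cap\HH$ with $z_n\to p$ and $|z_n-p|\leq(1+\epsilon)\,\phi\big((\Im z_n)^2/4\big)$.
\end{enumerate}
\end{thm}

With $\phi(u)=au^r$, part (ii) shows that the exponent $1/(2r)$ and the coefficient 2 in \eqref{cusp} cannot be improved even if $\delta$ may depend on $\l$. Part (i) has the following consequence.

\begin{cor}\label{infinite}
Suppose that $\l(1)=0$, that $\l(t)\geq4\sqrt{1-t}$ on $[0,1]$, and that $\l(t)/\sqrt{1-t}\to\infty$ as $t\to1$. Then $\arg(z-p)\to0$ as $z\to p$ in $K_1\setminus\{p\}$.
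\end{cor}

Lind, Marshall and Rohde \cite[Theorem 1.3]{LMR} showed that if $\l$ is sufficiently regular and $\l(t)/\sqrt{1-t}\to\kappa\in(4,\infty)$, then the trace collides at the same positive angle as the trace of $\kappa\sqrt{1-t}$. Theorem \ref{Lindthm} was offered as a partial extension to $\kappa=\infty$. Corollary \ref{infinite} gives the angle in that case with no condition on the rate of divergence. The functions $\kappa\sqrt{1-t}$ also show that a lower bound $\phi$ with $k$ bounded does not force tangency. We do not address the existence of a trace.

An individual hull may be much flatter than \eqref{cusp} requires. To measure this, set
$$H(R)=\max\{\Im z: z\in K_1,\ |z-p|\leq R\},$$
and call $\liminf_{R\to0}\log H(R)/\log R$ the \emph{order of tangency}. For $a(1-t)^r$ itself, Kadanoff and Kleine Berkenbusch \cite{KB} predicted the order $1/r-1$, together with the factor $2\pi$ below, from matched asymptotic expansions and numerics. We prove their prediction for the height of the hull. Here $g_t$ denotes the solution of the Loewner equation.

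\begin{thm}\label{regular}
Suppose that $\l(1)=0$, that $\l(t)\geq4\sqrt{1-t}$, and that $\l$ is $C^1$ on some interval $(t_0,1)$ with $\l'(t)\sim-ar(1-t)^{r-1}$ as $t\to1$, where $a>0$ and $r\in(0,1/2)$. Then, as $R\to0$,
$$H(R)\sim\frac{2\pi D}{ar}\left(\frac{R}{aD}\right)^{\frac1r-1},\qquad\text{where}\quad D=\exp\int_0^1\frac{2\,dt}{(\l(t)-g_t(p))^2}.$$
\end{thm}

The same relation between exponents occurs at the initial time for the explicit slits of Prokhorov and Vasil'ev \cite{PV} and of Lau and Wu \cite{LW}.

Without regularity, the order of tangency depends on how long $\l$ lingers in short intervals. Let $h(v)$ be the supremum of those $\ell>0$ for which some closed interval $I$ of length $\ell$ satisfies
$$\big|\{t\in[1-v,1]:\l(t)\in I\}\big|\geq\ell^2 .$$

\begin{thm}\label{occupation}
Let $a\geq4$ and $r\in(0,1/2)$, and suppose that $a(1-t)^r\leq\l(t)\leq b(1-t)^r$ for some $b$. There is $C>0$ so that for small $R$,
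\begin{equation}\label{Hh}
\frac{h(R^{1/r}/C)}{C\log(1/R)}\leq H(R)\leq C\,h(CR^{1/r})\log(1/R).
\end{equation}
Hence the order of tangency equals $\frac1r\liminf_{v\to0}\log h(v)/\log v$. The orders attained by such driving functions are exactly the numbers in $\left[\frac1{2r},\frac1r-1\right]$.
\end{thm}

Section \ref{LE} collects the facts about the Loewner equation that we need. Theorems \ref{main} and \ref{gauge} and Corollary \ref{infinite} are proved in Section \ref{Pf}. Section \ref{Ex} proves Theorems \ref{regular} and \ref{occupation}, and it closes with an improvement of the initial-time estimate of \cite{KLS}.

\section{Loewner equation background}\label{LE}

We refer to \cite[Chapter 4]{lawler} for the standard facts below. Given a continuous function $\l:[0,T]\to\RR$, the chordal Loewner equation in the upper halfplane $\HH$ is
$$\partial_tg_t(z)=\frac2{g_t(z)-\l(t)},\qquad g_0(z)=z\in\overline\HH.$$
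A solution stops only when $g_t(z)-\l(t)$ tends to 0, and we then say that $z$ is captured. The hull $K_t$ is the compact set of points of $\overline\HH$ captured at or before time $t$. The map $g_t:\HH\setminus K_t\to\HH$ is conformal, with $g_t(z)=z+2t/z+O(|z|^{-2})$ at infinity.

The constant function $\l\equiv x$ generates the vertical slit $[x,x+2i\sqrt t]$. We also use the concatenation property: a point $z\notin K_s$ belongs to $K_T$ if and only if $g_s(z)$ belongs to the hull generated by the restriction of $\l$ to $[s,T]$.

The \emph{height} of a hull is the largest imaginary part of its points. The next lemma is well known.

\begin{lemma}\label{basic}
Suppose that $\l[0,T]\subset[x_1,x_2]$, and let $\eta$ be the height of $K_T$.
\begin{enumerate}
\item[(i)] $K_T\subset[x_1,x_2]\times[0,2\sqrt T]$.
\item[(ii)] For $t\leq T$ there is a function $0\leq\nu_t\leq\eta/\pi$, which vanishes outside $[x_1-2\sqrt T,x_2+2\sqrt T]$ and has integral $2t$, so that
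$$g_t^{-1}(\zeta)=\zeta+\int_\RR\frac{\nu_t(s)\,ds}{s-\zeta},\qquad\zeta\in\HH.$$
\item[(iii)] $\eta\geq 2\pi T/(x_2-x_1+4\sqrt T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point with real part outside $[x_1,x_2]$ moves horizontally away from this interval, and $\partial_t(\Im g_t)^2\geq-4$. This gives (i).

The harmonic function $\Im(g_t^{-1}(\zeta)-\zeta)$ is nonnegative, vanishes at infinity, and has upper limit at most $\eta$ at each real point. It is therefore the Poisson integral of a function $\pi\nu_t$ with values in $[0,\eta]$. When the equation is run backwards, the squared distance from a real point to $[x_1,x_2]$ decreases at rate at most 4. So $g_t^{-1}$ extends analytically, with real values, to the real points outside $[x_1-2\sqrt T,x_2+2\sqrt T]$. The expansion at infinity now gives (ii), and (iii) follows by taking $t=T$.
\end{proof}

For a driving function on $[0,1]$, it is convenient to work with the remaining time $u=1-t$. Put $\xi(u)=\l(1-u)$. Let $\hat K_u$ be the hull generated by the restriction of $\l$ to $[1-u,1]$, and let $\eta(u)$ be its height. A \emph{trajectory} is a solution of
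\begin{equation}\label{up}
\partial_uz_u=\frac2{\xi(u)-z_u}.
\end{equation}
The trajectory of a point $z$ is $z_u=g_{1-u}(z)$, so that $z_1=z$.

A trajectory through a point of $\HH$ at time $v$ continues up to $u=1$, with increasing imaginary part. By concatenation, $z_v\in\hat K_v$ if and only if $z_1\in K_1$. Thus $\eta$ is nondecreasing, and $\eta(u)\leq2\sqrt u$. If $z\in K_1\cap\HH$, then its trajectory is defined on an interval $(u_z,1]$ with $u_z\geq0$, and $\Im z_u\to0$ as $u\downarrow u_z$.

\section{Proof of the tangential results}\label{Pf}

We keep the two-step plan of \cite{Lind}: estimate a mapped-down hull $\hat K_\sigma$, and carry the estimate back to $K_1$ by comparing with the trajectory of $p$. (Comparison with this trajectory is also used in \cite{KB} and \cite{ZZ}.) The gain comes from treating points of $\hat K_\sigma$ at distance of order $\sigma^r$ from the image of $p$, rather than $\sqrt\sigma$, and from a monotone quantity that carries the estimate back without loss.

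Throughout this section $\xi(0)=0$ and $\xi(u)\geq4\sqrt u$. The first lemma is a form of the comparison argument in \cite{LR} and \cite{Lind}.

\begin{lemma}\label{Plem}
The trajectory $P(u)$ of $p=\min(K_1\cap\RR)$ is defined on $(0,1]$. With $L=\xi-P$, we have
$$0\leq P(u)\leq2\sqrt u,\qquad L(u)\geq\frac{\xi(u)}2,\qquad P(u)\leq\int_0^u\frac{4\,dv}{\xi(v)}.$$
\end{lemma}

\begin{proof}
Fix $v\in(0,1]$, and let $w$ be the real trajectory with $w_v=2\sqrt v$. Since $2/(\xi(u)-2\sqrt u)\leq1/\sqrt u$, the function $2\sqrt u$ is a supersolution of \eqref{up}. Hence, wherever $w$ is defined, $w_u\leq2\sqrt u$ for $u\geq v$ and $w_u\geq2\sqrt u$ for $u\leq v$. By the first inequality, $w$ continues to $u=1$. By the second, $w_1\in K_1$, for otherwise we would have $0\leq w_0<\xi(0)=0$.

Thus $p\leq w_1$. Real trajectories do not cross, so $P$ is defined on $[v,1]$ and $P(v)\leq2\sqrt v\leq\xi(v)/2$. Since $P(v)\in\hat K_v$, Lemma \ref{basic}(i) gives $P(v)\geq0$. Finally, $P(0+)=0$ and $P'=2/L\leq4/\xi$.
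\end{proof}

For a trajectory $z_u$ in $\HH$, we write
$$Z_u=z_u-P(u)=X_u+iY_u.$$
If $z_1\in K_1$, then Lemma \ref{basic}(i) shows that
\begin{equation}\label{box}
X_u\geq-P(u)\qquad\text{and}\qquad Y_u\leq2\sqrt u.
\end{equation}

\begin{lemma}\label{flow}
Let $\tau\in(0,1)$. On any time interval where $|Z|\leq\tau L$, the following hold:
\begin{enumerate}
\item[(i)] Both $\partial_u\log Y$ and $\partial_u\log|Z|$ lie between $0$ and $2(1-\tau)^{-2}L^{-2}$.
\item[(ii)] The ratio $Y/|Z|^{1/(1-\tau)}$ is nonincreasing in $u$.
\item[(iii)] $\partial_u\log(Y/|Z|)\leq2(1-\tau)^{-2}|Z|L^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{up}, $\partial_uZ=\frac2{L-Z}-\frac2L=\frac{2Z}{L(L-Z)}$. Therefore
\begin{equation}\label{logs}
\partial_u\log Y=\frac2{|L-Z|^2},\qquad
\partial_u\log|Z|=\Re\frac{2}{L(L-Z)}=\left(1-\frac XL\right)\partial_u\log Y.
\end{equation}
All three statements follow, since $|L-Z|\geq(1-\tau)L$ and $X\leq|Z|\leq\tau L$.
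\end{proof}

The next lemma bounds the mapped-down hull. It takes the place of the occupation time estimate of Chen and Rohde \cite[Lemma 3.3]{CR} that is used in \cite{Lind}.

\begin{lemma}\label{local}
Let $0<m<\sigma\leq1$, and suppose that $\xi>x^*$ on $(m,\sigma]$. If $w\in\hat K_\sigma$ and $\Re w\leq x^*$, then
$$\Im w\leq2\sqrt m\,\exp\int_m^\sigma\frac{2\,du}{(\xi(u)-x^*)^2+4m}.$$
\end{lemma}

\begin{proof}
We may assume that $\Im w>2\sqrt m$. The trajectory with $z_\sigma=w$ is eventually captured as $u$ decreases, so $\Im z_v=2\sqrt m$ for some $v<\sigma$. Since $\Im z_v\leq2\sqrt v$, we have $v\geq m$. Now $\partial_u\Re z_u>0$ whenever $\Re z_u<\xi(u)$, and hence $\Re z_u\leq x^*$ on $(v,\sigma]$. On this interval, then, $|\xi(u)-z_u|^2\geq(\xi(u)-x^*)^2+4m$. Integrating the first formula in \eqref{logs} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
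Set
$$\beta=\frac1{2r}>1,\qquad\tau=1-2r,\qquad\rho(s)=\frac1{ar}\left(\frac sa\right)^{2\beta-1}.$$
Thus $\beta=1/(1-\tau)$, and $\rho$ is the derivative of the inverse of $u\mapsto au^r$. By Lemma \ref{Plem},
$$L(u)\geq au^r/2\qquad\text{and}\qquad P(u)\leq2u^{1-r}.$$
Real points of $K_1$ satisfy \eqref{cusp} trivially. Let $z=x+iy\in K_1\cap\HH$ with $R_1=|z-p|$ small. In Steps 1--3, all error terms and smallness conditions depend only on $a$, $r$ and $c$.

\medskip\noindent\emph{Step 1: choice of $\sigma$.}
Follow the trajectory of $z$ as $u$ decreases from 1, until the first time $\sigma$ at which $|Z_u|=\tau au^r/2$. Before this time we have $|Z|\leq\tau L$. Such a time $\sigma>u_z$ exists: otherwise Lemma \ref{flow}(i) and the integrability of $L^{-2}$ would keep $Y$ away from 0.

Put $R=|Z_\sigma|$, so that $a\sigma^r=2R/\tau$. By Lemma \ref{flow},
\begin{equation}\label{mono}
R\leq|Z_u|\leq R_1\qquad\text{and}\qquad\frac{Y_u}{|Z_u|^\beta}\leq\frac{Y_\sigma}{R^\beta}\qquad\text{for }u\in[\sigma,1].
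\end{equation}

\medskip\noindent\emph{Step 2: the estimate at time $\sigma$.}
Let $x^*=R+2\sigma^{1-r}$ and $m=(x^*/a)^{1/r}$. Then $\Re z_\sigma\leq x^*$ and $x^*=R(1+O(R^{2\beta-2}))$. For small $R$ we have $m<\sigma$, and
$$\sqrt m=(R/a)^\beta+O(R^{3\beta-2})=(R/a)^\beta+o(\rho(R)).$$
We apply Lemma \ref{local}. The substitution $au^r=x^*+2\sqrt m\,s$ shows that the integral there is at most
$$\int_m^\sigma\frac{2\,du}{(au^r-x^*)^2+4m}=\frac{\rho(R)}{\sqrt m}\int_0^S\frac{\rho(x^*+2\sqrt m\,s)}{\rho(R)}\,\frac{ds}{1+s^2},$$
where $S=(2R/\tau-x^*)/(2\sqrt m)\to\infty$ as $R\to0$. The first quotient in the last integrand is bounded by $(2/\tau)^{2\beta-1}$ and tends to 1 for each $s$. By dominated convergence, the whole expression is $(\pi/2+o(1))\rho(R)/\sqrt m$. This tends to 0, so expanding the exponential gives
$$Y_\sigma\leq2(R/a)^\beta+(\pi+o(1))\rho(R).$$

\medskip\noindent\emph{Step 3: return to $K_1$.}
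Fix $c'\in(\pi,c)$. Since $\rho(s)/s^\beta$ is increasing, Step 2 and \eqref{mono} show that for small $R_1$,
\begin{equation}\label{allu}
Y_u\leq2(|Z_u|/a)^\beta+c'\rho(|Z_u|)\qquad\text{for }u\in[\sigma,1].
\end{equation}
In particular $|X_u|\geq|Z_u|/2>0$ on $[\sigma,1]$. By \eqref{box}, $X_\sigma\geq-2\sigma^{1-r}>-R/2$. So $X$ is positive at time $\sigma$, and hence on all of $[\sigma,1]$. Thus $x>p$.

Taking $u=1$ in \eqref{allu} gives $y=O(R_1^\beta)$, and so $R_1=(x-p)(1+O(R_1^{2\beta-2}))$. Replacing $R_1$ by $x-p$ therefore changes the right side of \eqref{allu} by $o(\rho(x-p))$. This proves \eqref{cusp}.

\medskip\noindent\emph{Step 4: failure for $c<\pi$.}
Now let $m>0$ be small, and put $x^*=am^r$ and $\rho^*=\rho(x^*)=m^{1-r}/(ar)$. Note that $\rho^*=o(\sqrt m)$ and $\sqrt m=o(x^*)$ as $m\to0$. For $N>0$, define
$$\xi(u)=\begin{cases}x^*\min(1,u/m^2)^r,&0\leq u\leq m,\\ au^r,&m\leq u\leq2m,\\ au^r+N(u-2m),&2m\leq u\leq1.\end{cases}$$
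This function is continuous, with $\xi(0)=0$ and $\xi(u)\geq au^r$. It is constant on $[m^2,m]$, so $\hat K_m$ contains the point $z_m=x^*+2i\sqrt{m-m^2}$. For $u\geq m$, the trajectory through this point has $\Im z_u\geq\sqrt m$, and hence
\begin{equation}\label{speed}
|\partial_uz_u|\leq2/\sqrt m.
\end{equation}

We first estimate the gain in height. Write $u=m+2\sqrt m\rho^*s$. Uniformly for $s\geq0$ in a bounded set, we have $\xi(u)=x^*+2\sqrt m\,s+o(\sqrt m)$ and, by \eqref{speed}, $z_u=x^*+2i\sqrt m+o(\sqrt m)$. It follows that $\partial_s\Im z_u=(2+o(1))\rho^*/(1+s^2)$. Integrating over $[0,S]$ with $S$ arbitrarily large, we obtain
\begin{equation}\label{gain}
\Im z_1\geq\Im z_{2m}\geq2\sqrt m+(\pi-o(1))\rho^*.
\end{equation}

Next we estimate the displacement. We have
$$\frac{|z_{2m}-z_m|}{\sqrt m}\leq\int_1^2\frac{2\sqrt m\,ds}{|x^*s^r-z_{ms}|}\to0,$$
because the integrand is at most 2 and $z_{ms}=x^*+O(\sqrt m)$ by \eqref{speed}. For fixed $m$, \eqref{speed} also bounds $z_u$ independently of $N$. Hence $\partial_uz_u$ and $4/\xi$ tend to 0 boundedly on $(2m,1]$ as $N\to\infty$. Choose $N=N(m)$ so that $|z_1-z_{2m}|\leq m$ and $\int_{2m}^14\,du/\xi\leq m$. Lemma \ref{Plem} then gives $0\leq p\leq2(2m)^{1-r}+m=o(\sqrt m)$.

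The point $z_1=x+iy\in K_1$ thus satisfies $|z_1-p|\to0$ and $x-p=x^*+o(\sqrt m)$. Since $m/x^*=r\rho^*$, the right side of \eqref{cusp} equals $2\sqrt m+(c+o(1))\rho^*$. By \eqref{gain}, inequality \eqref{cusp} fails for small $m$ when $c<\pi$.
\end{proof}

For a general gauge, $L^{-2}$ need not be integrable and there may be no power $\beta>1$ to work with. We control the angle of $Z$ instead.

\begin{proof}[Proof of Theorem \ref{gauge}]
We use Lemma \ref{flow} with $\tau=1/2$.

(i) Fix $M\geq10$, and choose $u_1\in(0,1)$ with $k(u_1)\geq4M$. Then $L\geq2\sqrt u$ on $(0,1]$, and $L\geq2M\sqrt u$ on $(0,u_1]$. Let $z=x+iy\in K_1\cap\HH$ with $R_1=|z-p|\leq\sqrt{u_1}/M$.

On $[u_1,1]$ we have $L/2>R_1$. By Lemma \ref{flow}(i), the trajectory of $z$ is defined on this interval and satisfies $|Z|\leq R_1$. Continue to decrease $u$ until the first time $\sigma<u_1$ at which $|Z_u|=M\sqrt u$. Between $u_1$ and that time, $|Z|\leq L/2$, and both logarithmic derivatives in Lemma \ref{flow}(i) are at most $8/L^2\leq1/(4u)$. If there were no such time, then $Y_u\geq Y_{u_1}(u/u_1)^{1/4}$ on $(u_z,u_1]$. This would force $u_z=0$ and contradict \eqref{box}.

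Put $R=M\sqrt\sigma=|Z_\sigma|\leq R_1$. We have $|Z_u|\leq R(u/\sigma)^{1/4}$ on $[\sigma,u_1]$, and so
$$\int_\sigma^1\frac{8|Z|}{L^3}\,du\leq\frac{\sigma^{1/4}}{M^2}\int_\sigma^\infty\frac{du}{u^{5/4}}+R_1\int_{u_1}^\infty\frac{du}{u^{3/2}}\leq\frac4{M^2}+\frac2M\leq\frac3M.$$
Lemma \ref{flow}(iii) and \eqref{box} now give
\begin{equation}\label{angle}
\frac{Y_u}{|Z_u|}\leq e^{3/M}\,\frac{Y_\sigma}R\leq\frac3M\qquad\text{for }u\in[\sigma,1].
\end{equation}
Since $X_\sigma\geq-2\sqrt\sigma=-2R/M$, it follows that $X$ is positive on $[\sigma,1]$, and that $x-p\geq R_1\sqrt{1-9/M^2}$.

Let $x^*=(1+2/M)R$, so that $\Re z_\sigma\leq x^*$, and let $A=1+2/M+M^{-1/2}<4$. As $\phi(\sigma)\geq4R$, there is $m\in(0,\sigma)$ with $\phi(m)=AR$. On $(m,\sigma]$ we have $\xi-x^*\geq R/\sqrt M=\sqrt{M\sigma}$. Lemma \ref{local} gives $Y_\sigma\leq2\sqrt m\,e^{2/M}$, and then \eqref{angle} gives
$$\frac y{R_1}\leq e^{5/M}\,\frac{2\sqrt m}R=\frac{2Ae^{5/M}}{k(m)}.$$
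If $y^2/4\leq m$, then $\phi(y^2/4)\leq\phi(m)\leq AR_1$. If $y^2/4>m$, then $\phi(y^2/4)\leq k(m)y/2\leq Ae^{5/M}R_1$. In both cases,
$$x-p\geq A^{-1}e^{-5/M}\sqrt{1-9/M^2}\;\phi(y^2/4).$$
The factor on the right tends to 1 as $M\to\infty$, which proves (i).

\medskip
(ii) Fix $\alpha\in(0,1/200)$, and put $u_0=1$ and $c_0=\max(\phi(1),\alpha^{-1/2})$. For $n\geq1$, choose $u_n>0$ and $c_n=\phi(u_n)$ so that
$$u_n\leq\alpha u_{n-1},\qquad c_n\leq c_{n-1}/8,\qquad\sum_{n\geq1}k(u_n)^{-2}\leq\alpha.$$
Take the continuous function that equals $c_n$ on $[2u_{n+1},u_n]$ and is linear on $[u_{n+1},2u_{n+1}]$ for each $n\geq0$. Let $\xi$ be the maximum of this function and $\phi$. Then $\xi$ is nondecreasing, $\xi(0)=0$, $\xi=c_n$ on $[2u_{n+1},u_n]$, and
$$\int_0^1\frac{8\,du}{L^2}\leq32\int_0^1\frac{du}{\xi^2}\leq32\Big(c_0^{-2}+\sum_{n\geq1}\frac{2u_n}{c_n^2}\Big)\leq96\alpha.$$

Consider the trajectory that starts at time $u_n$ from the point
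$$c_n+2i\sqrt{u_n-2u_{n+1}}\in\hat K_{u_n}.$$
Its speed is at most $2/\sqrt{u_n}$, so $|Z_{2u_n}|=c_n+O(\sqrt{u_n})=(1+o(1))c_n$. On $[2u_n,1]$ we have $L\geq c_{n-1}/2\geq4c_n$. Thus Lemma \ref{flow}(i) applies there as long as $|Z|\leq2c_n$. Since $e^{96\alpha}<2$, for large $n$ it applies up to $u=1$.

The endpoint $z_n\in K_1$ of this trajectory therefore satisfies $|z_n-p|\leq(1+o(1))e^{96\alpha}c_n$. On the other hand,
$$\phi\big((\Im z_n)^2/4\big)\geq\phi((1-2\alpha)u_n)\geq\sqrt{1-2\alpha}\;c_n.$$
Taking $\alpha$ small and discarding finitely many $n$ proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{infinite}]
Set $\phi(0)=0$, and for $u>0$ set
$$\phi(u)=\inf_{0<v\leq1}\xi(v)\max\big(1,\sqrt{u/v}\big).$$
Then $4\sqrt u\leq\phi(u)\leq\xi(u)$, $\phi$ is nondecreasing, and $k$ is nonincreasing. These properties make $\phi$ continuous. For each $v_0\in(0,1]$,
$$k(u)\geq\min\Big(\inf_{0<v\leq v_0}\frac{\xi(v)}{\sqrt v},\ 4\sqrt{v_0/u}\Big),$$
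so $k(u)\to\infty$ as $u\to0$. Hence $\phi$ is a gauge. Theorem \ref{gauge}(i) with $\epsilon=1/2$ gives $x-p\geq\frac14k(y^2/4)\,y$ for $x+iy\in K_1\cap\HH$ near $p$, and the corollary follows.
\end{proof}

\section{Discussion of the order of tangency and examples}\label{Ex}

The extremal driving functions in Section \ref{Pf} pause long enough to grow vertical slits. We now ask what happens for a given driving function, which may pause less or not at all.

The first step is to reduce the study of $H$ to that of the height $\eta(v)$ of $\hat K_v$. Assume that $\xi(u)\geq4\sqrt u$ and that, for some $r\in(0,1/2)$,
$$0<a_0:=\liminf_{u\to0}\frac{\xi(u)}{u^r}\leq a_1:=\limsup_{u\to0}\frac{\xi(u)}{u^r}<\infty.$$
By Lemma \ref{Plem}, $L\sim\xi$ as $u\to0$, and $D=\exp\int_0^12L^{-2}\,du$ is finite.

\begin{lemma}\label{reduce}
If $0<a_-<a_0$ and $a_+>a_1$, then as $v\to0$,
$$H(Da_-v^r)\leq(D+o(1))\,\eta(v)\qquad\text{and}\qquad H(Da_+v^r)\geq(D-o(1))\,\eta(v).$$
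\end{lemma}

\begin{proof}
Choose $a_-<c<c'<c''<a_0$, and let $\tau=c'/c''$. Take $u_1$ so small that $L\geq c''u^r$ on $(0,u_1]$ and
$$\int_0^{u_1}\frac{2\,du}{(1-\tau)^2L^2}<\log\frac{c'}c.$$
We claim that, uniformly over trajectories in $\HH$ with $|Z_v|\leq cv^r$,
\begin{equation}\label{dilate}
|Z_1|/|Z_v|\to D\qquad\text{and}\qquad Y_1/Y_v\to D\qquad\text{as }v\to0.
\end{equation}
Indeed, $c'v^r\leq\tau L$ on $[v,u_1]$, so Lemma \ref{flow}(i) shows that $|Z|$ cannot reach $c'v^r$ there. For small $v$, the same lemma gives $|Z|=O(v^r)<\tau L$ on $[u_1,1]$. Thus both derivatives in \eqref{logs} are dominated by $2(1-\tau)^{-2}L^{-2}$ on $[v,1]$, and for each fixed $u$ they tend to $2L^{-2}$. Dominated convergence gives \eqref{dilate}.

For the upper bound, let $z\in K_1\cap\HH$ with $|z-p|\leq Da_-v^r$, where $v$ is small. By Lemma \ref{flow}(i), its trajectory is defined on $[u_1,1]$, and $|Z_{u_1}|\leq|z-p|<cu_1^r$. As in Step 1 of the proof of Theorem \ref{main}, decreasing $u$ further leads to a first time $\sigma$ with $|Z_\sigma|=c\sigma^r$, and $c\sigma^r\leq|z-p|$. So $\sigma\to0$ with $v$, and \eqref{dilate} gives $|z-p|=(D+o(1))c\sigma^r$. Since $c>a_-$, we get $\sigma<v$. Hence $\Im z=(D+o(1))Y_\sigma\leq(D+o(1))\eta(v)$.

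For the lower bound, take the trajectory through a point $z_v\in\hat K_v$ with $\Im z_v=\eta(v)$. By Lemma \ref{basic}, $|z_v|\leq(a_1+o(1))v^r$, and $\eta(v)$ is at least a constant multiple of $v^{1-r}$. Fix $N$ with $cN^r>a_1$. Since $|\partial_uz_u|^2=2\,\partial_u\log Y$, the Cauchy--Schwarz inequality gives
$$|z_{Nv}-z_v|^2\leq2Nv\log\frac2{\eta(v)}=O\Big(v\log\frac1v\Big)=o(v^{2r}).$$
Therefore $|Z_{Nv}|\leq(a_1+o(1))v^r\leq c(Nv)^r$, while $Y_{Nv}\geq\eta(v)$. Applying \eqref{dilate} at time $Nv$, we find that $z_1\in K_1$ satisfies $|z_1-p|\leq Da_+v^r$ and $\Im z_1\geq(D-o(1))\eta(v)$.
\end{proof}

In the next proof, the function $\Phi$ comes from the exact solution for linear driving functions found by Kager, Nienhuis and Kadanoff \cite{KNK}. It is constant along trajectories in the linear case, and it turns out to be monotone for faster driving functions.

\begin{proof}[Proof of Theorem \ref{regular}]
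Here $a_0=a_1=a$. By Lemma \ref{reduce} with $a_\pm\to a$, it suffices to show that
$$\eta(v)\sim\frac{2\pi}{ar}\,v^{1-r}\qquad\text{as }v\to0.$$

For small $v$, let $\kappa=\inf_{(0,v]}\xi'$, so that $\kappa\sim arv^{r-1}$, and let $d=2/\kappa$. Take a trajectory with $z_v\in\hat K_v\cap\HH$. For $u\leq v$, put
$$W=z_u-\xi(u)\qquad\text{and}\qquad\Phi=\Im W-d\arg(W+d),$$
with the argument in $(0,\pi)$. From $\partial_uW=-2/W-\xi'$ we obtain
$$\partial_u\log(W+d)=-\frac\kappa W-\frac{\xi'-\kappa}{W+d},\qquad\text{and so}\qquad\partial_u\Phi=d\,(\xi'-\kappa)\Im\frac1{W+d}\leq0.$$
Now $\Phi\leq\Im W$, and $\Im W\to0$ as $u$ decreases to the time of capture. Hence $\Phi\leq0$ at $u=v$, which gives $\Im z_v\leq\pi d$. Thus $\eta(v)\leq2\pi/\kappa$.

For the lower bound, fix $\epsilon\in(0,1)$. The hull $\hat K_v$ contains the hull generated during its first $\epsilon v$ units of time. By Lemma \ref{basic}(iii),
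$$\eta(v)\geq\frac{2\pi\epsilon v}{\xi(v)-\xi((1-\epsilon)v)+4\sqrt{\epsilon v}}\sim\frac{2\pi\epsilon\,v^{1-r}}{a(1-(1-\epsilon)^r)}.$$
Letting $\epsilon\to0$ completes the proof.
\end{proof}

The idea that a hull is low where the driving function spends little time goes back to \cite{CR}. For Theorem \ref{occupation} we need estimates in both directions.

\begin{proof}[Proof of Theorem \ref{occupation}]
Fix a small $v$, and write $\eta=\eta(v)$, $h=h(v)$ and $\mu(I)=|\{u\in[0,v]:\xi(u)\in I\}|$. Constants $C$ do not depend on $v$. The measure $\mu$ has mass $v$ and is supported in $[0,bv^r]$. For $\ell=v^{1-r}/(2b)$, this interval is covered by at most $2bv^r/\ell$ intervals of length $\ell$, and one of them has mass at least $\ell^2$. Hence
\begin{equation}\label{hrange}
v^{1-r}/(2b)\leq h\leq\sqrt v.
\end{equation}
The function $h(v)$ is nondecreasing. So, by Lemma \ref{reduce}, \eqref{Hh} will follow from
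\begin{equation}\label{etah}
\eta\leq Ch\log(1/v)\qquad\text{and}\qquad h\leq C\eta\log(1/v).
\end{equation}

For the first inequality we may assume that $\eta\geq2h$. Every interval of length $2h$ has mass less than $4h^2$, so every interval of length $\eta$ has mass at most $4h\eta$. Take $w\in\hat K_v$ with $\Im w=\eta$. Follow the trajectory with $z_v=w$ as $u$ decreases, until $|z_u-w|=\eta/2$. This happens before capture, and until then $|\xi(u)-z_u|\geq|\xi(u)-w|/2$. Cutting $[0,bv^r]$ into intervals of length $\eta$, we get
$$\frac\eta2\leq\int\frac{4\,d\mu(s)}{|s-w|}\leq Ch\log\Big(2+\frac{bv^r}\eta\Big)\leq Ch\log\frac1v,$$
where the last step uses \eqref{hrange}.

For the second inequality, choose an interval $I$ of length $\ell\geq h/2$ with $\mu(I)\geq\ell^2$. Let $w$ be the point at height $2\ell$ above the center of $I$, and follow the trajectory with $z_v=w$ as $u$ decreases. Suppose first that $|z_u-w|=\ell$ at some time. Then $\Im z_u\geq\ell$. Lemma \ref{basic}(ii), applied to $\hat K_v$ with $\zeta=z_u$, gives
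$$\ell\leq\frac\eta\pi\int_{-2}^{b+2}\frac{ds}{|s-z_u|}\leq C\eta\log\Big(2+\frac1\ell\Big)\leq C\eta\log\frac1v.$$
Otherwise the trajectory stays within distance $\ell$ of $w$ down to $u=0$. Whenever $\xi(u)\in I$ we then have $|\xi(u)-z_u|\leq4\ell$, and so $\partial_u\Im z_u\geq1/(8\ell)$. It follows that $\Im(w-z_0)\geq\ell/8$. But Lemma \ref{basic}(ii) gives $\Im(w-z_0)\leq\eta$. This proves \eqref{etah}, and hence \eqref{Hh} and the formula for the order of tangency.

By \eqref{hrange}, the order lies in $[\frac1{2r},\frac1r-1]$. To see that each value occurs, fix $\gamma\in[1/2,1-r]$ and put $u_n=2^{-n}$. Let $\xi$ be the continuous function that equals $2au_n^r$ on $[u_n-u_n^{2\gamma}/4,u_n]$ for each $n\geq0$ and is linear between these intervals. Then $\xi$ is nondecreasing and $au^r\leq\xi(u)\leq4au^r$.

One of the constant pieces in $[0,v]$ has duration at least $v^{2\gamma}/C$, so $h(v)\geq v^\gamma/C$. Conversely, the constant pieces in $[0,v]$ have total duration at most $Cv^{2\gamma}$, and the linear pieces there have slope at least $v^{r-1}/C$. If an interval of length $\ell$ has mass at least $\ell^2$, it follows that $\ell^2\leq Cv^{2\gamma}+Cv^{1-r}\ell$, and so $\ell\leq Cv^\gamma$. Thus $h(v)$ is comparable to $v^\gamma$, and the order of tangency is $\gamma/r$.
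\end{proof}

We finish with the initial behavior of hulls. Kobayashi, Lind and Starnes \cite[Proposition 1.2]{KLS} proved that if $\l(0)=0$ and $\l(t)\geq at^r$, then for small times the hull lies below the curve $y=\frac{26}ax^{2-2r}$. This exponent can also be raised to $1/(2r)$. The argument is short, because there is no earlier growth to undo.

\begin{prop}\label{initial}
Suppose that $\l\geq\phi$ on $[0,T]$, where $\phi$ is continuous and nondecreasing. Then every point $x+iy\in K_T\cap\HH$ satisfies $x\geq\phi(y^2/4)-y/2$. In particular, if $\l(0)=0$ and $\l(t)\geq at^r$ with $a>0$ and $r\in(0,1/2)$, then $y\leq(2+o(1))(x/a)^{1/(2r)}$ as $x+iy\to0$ in $K_T$.
\end{prop}

\begin{proof}
Let $z=x+iy\in K_T\cap\HH$ and $0<m<y^2/4\leq T$. For $t\leq m$ we have $\Im g_t(z)>2\sqrt{m-t}$ and $|\partial_t\Re g_t(z)|\leq1/\Im g_t(z)$. Integrating gives $\Re g_m(z)\leq x+\sqrt m$. By concatenation, $g_m(z)$ lies in the hull generated by $\l$ on $[m,T]$, so Lemma \ref{basic}(i) gives $\Re g_m(z)\geq\phi(m)$. Letting $m\uparrow y^2/4$ proves the first statement. The second follows because $y=o(y^{2r})$ as $y\to0$.
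\end{proof}

\end{document}
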